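\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Root}{\varnothing}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A direct proof of convergence for regret minimization\\
on the team belief DAG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carminati, Zhang, Cacciamani, Li, Farina, Gatti, and Sandholm showed that
timeable two-player zero-sum games of imperfect recall, and hence two-team
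zero-sum games, can be solved by counterfactual regret minimization (CFR) on
the \emph{team belief DAG} (TB-DAG). Their proof builds an equivalent
perfect-recall game, applies the theory of CFR on trees to it, and transfers
the guarantee to the DAG by a simulation argument. We give a proof that needs
none of these steps. The strategies available below a belief satisfy a
one-line recursion, and induction on this recursion shows that the iterates are
feasible and have low regret. A count of the edges completes the proof. The
only outside result used is the regret bound of multiplicative weights. The
argument also improves both bounds of the theorem: the convergence rate no
longer depends on the information complexity, and the bound on the cost of an
iteration drops by a factor of the order of the branching factor.
\end{abstract}

\section{Introduction}

In a two-player zero-sum game with perfect recall, each player's strategy set
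has the shape of a tree~\cite{vS96}, and \emph{counterfactual regret
minimization} (CFR)~\cite{ZJBP07} approaches an equilibrium by placing a small
learner at each decision point. This structure is lost when a player can
forget. It is also lost when a ``player'' is a team whose members see different
things. Computing a mixed equilibrium then becomes NP-hard~\cite{KM92}.

The \emph{team belief DAG} (TB-DAG)~\cite{ZFS23,CZ26} restores enough structure
to run CFR. The main theorem of Carminati et al.~\cite[Section~6.1]{CZ26}
concerns a timeable game with node set $\HH$, branching factor $b$, and
\emph{information complexity} $k$. It states that, after $T$ iterations of CFR
on the two players' TB-DAGs, the average strategies form an
$O(|\HH|\sqrt{k\log b/T})$-Nash equilibrium, and that each iteration costs
$O(|\HH|(b+1)^{k+1})$.

The purpose of this paper is to give a simpler proof of that theorem, for the
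same DAG and the same algorithm. The idea is to work throughout with vectors
indexed by the leaves of the original game. Let $\Pi_B$ describe what the
player's pure strategies can reach from a belief $B$. Then
\[
  \Pi_B=\bigcup_{\text{prescriptions }a}\;\;
        \sum_{\text{beliefs $C$ following $(B,a)$}}\Pi_C ,
\]
because the beliefs in the sum have no information set in common below them.
The set $\Pi_B$ does not depend on how $B$ was reached, so the DAG never has to
be unfolded into a tree. The same disjointness shows that each information set
contributes at most once to the regret.

Section~\ref{sec:dag} recalls the DAG and the algorithm. In
Section~\ref{sec:regret} we prove the recursion and deduce the regret bound. In
Section~\ref{sec:size} we count edges and obtain the main theorem, with gap
$O(n\sqrt{\log b/T})$ for a game with $n\le|\HH|$ information sets, and with
cost $O(|\HH|(b+1)^k)$ per iteration.

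\section{Preliminaries}

\subsection{Extensive-form games}

A game is played on a finite tree $\HH$ with root $\Root$ and leaves $\Z$. Each
internal node belongs to player~1, player~2, or Nature. It has at most $b$
actions, and action $\alpha$ at $h$ leads to the child $h\alpha$. The nodes of
player $i$ are partitioned into a family $\I_i$ of \emph{infosets}, and all
nodes of an infoset $I$ have the same action set $A_I$. At a leaf $z$, player~2
pays $u[z]$ to player~1. As usual, we normalize $|u[z]|\le1$. Let $p[z]$ be the
product of Nature's probabilities on the path to $z$.

We write $h\preceq h'$ if $h$ is $h'$ or an ancestor of $h'$. When either side
is a set, we mean that the relation holds for some member of it. We assume that
the game is \emph{timeable}: the nodes of each infoset have a common depth. No
assumption is made about recall. In particular, a player may be the coordinator
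of a team, in which case mixed equilibria are team max-min equilibria with
correlation~\cite{CZ26}.

\subsection{Strategies}

A \emph{pure strategy} $\pi$ picks an action $\pi[I]\in A_I$ at every infoset
of its player. It \emph{reaches} $h$ if it picks all of that player's actions
on the path from $\Root$ to $h$. Let $R(\pi)$ be the set of nodes it reaches.
The \emph{realization form} of $\pi$ is the indicator vector of $R(\pi)\cap\Z$.
The set $\X_i\subseteq[0,1]^{\Z}$ of \emph{mixed strategies} of player $i$ is
the convex hull of these vectors.

Under $(x,y)\in\X_1\times\X_2$, play ends at $z$ with probability
$p[z]x[z]y[z]$. The expected payoff is thus $U(x,y)=\sum_z u[z]p[z]x[z]y[z]$.
The \emph{gap} of $(x,y)$ is
\[
  \max_{x'\in\X_1}U(x',y)-\min_{y'\in\X_2}U(x,y').
\]
A profile with gap at most $\varepsilon$ is an $\varepsilon$-Nash equilibrium.

\subsection{Online learning}

Over $T$ rounds with $N$ actions, \emph{multiplicative weights} (MWU) plays the
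distribution $r^t[a]\propto\exp(\eta\sum_{s<t}q^s[a])$, where
$\eta=\sqrt{2\ln N/T}$ and $q^s$ is the payoff vector of round $s$. For every
sequence $q^1,\dots,q^T\in[-1,1]^N$ and every action $a$,
\begin{equation}\label{eq:mwu}
  \sum_{t=1}^T\bigl(q^t[a]-\ip{r^t}{q^t}\bigr)\le\sqrt{2T\ln N}.
\end{equation}
This is \cite[Theorem~2.2]{CL06}, rescaled from losses in $[0,1]$.\footnote{Our
convergence proof uses nothing else about MWU. Any variant with regret at most
$c\sqrt{T\ln N}$, such as one that does not know $T$ in advance, gives the same
bounds with $c$ in place of $\sqrt2$.}

\section{Related research}

Prescriptions issued by a coordinator go back to Nayyar et al.~\cite{NMT13},
and were brought to adversarial team games by Carminati et al.~\cite{CCCG22}.
Zhang and Sandholm~\cite{ZS22} obtained parameterized linear programs for these
games from tree decompositions. The TB-DAG and CFR on it are due to Zhang,
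Farina, and Sandholm~\cite{ZFS23}. Their regret bound, which rests on scaled
extensions~\cite{FLFS19}, is proportional to the number of nodes of the DAG.
That number can be exponential in $k$, so the bound does not give the rate
above.

To our knowledge, the existing proof of that rate is the one in~\cite{CZ26}. It
(i) constructs a perfect-recall \emph{belief game}, (ii) proves a
payoff-preserving bijection between the strategies of the two games, (iii)
applies the regret decomposition theorem for CFR on trees, (iv) proves that CFR
on a DAG simulates CFR on its unfolding when utilities are consistent, (v)
verifies that consistency, and (vi) counts edges. Lemma~\ref{lem:rec} and
Proposition~\ref{prop:regret} below replace steps (i)--(v).

Two of our ingredients are borrowed. First, the inductive step in
Proposition~\ref{prop:regret} is the calculation for convex hulls and Minkowski
sums in the \emph{regret circuits} of Farina, Kroer, and Sandholm~\cite{FKS19},
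who used it to rederive CFR on trees. Second, for step (vi) we keep the idea
of~\cite{CZ26}, which has a precursor in~\cite{ZS22}, of recording a strategy
on its last-infosets. We prove the two facts that this idea relies on, and we
charge the edges more economically. Splitting a problem into independent
components and sharing equal subproblems is also familiar from dynamic
programming on hypergraphs~\cite{MRC90} and from AND/OR search~\cite{DM07}. Our
contribution is the observation that the recursion of Lemma~\ref{lem:rec},
together with a count of the infosets below a belief, gives the full
convergence guarantee directly in the original game.

\section{Beliefs and the TB-DAG}\label{sec:dag}

The definitions in this section are those of~\cite{CZ26}. Until
Section~\ref{sec:main} we fix one player. Infosets and strategies are that
player's, and we write $\I$ and $\X$ without subscripts.

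\subsection{Beliefs and prescriptions}

\begin{definition}[Connectivity graph]
The graph $\G$ has vertex set $\HH$. Distinct nodes $h,h'$ are adjacent if they
have the same depth and $h\preceq I$, $h'\preceq I$ for some infoset $I$. A
\emph{belief} is a nonempty set $B$ whose induced subgraph $\G[B]$ is
connected. A \emph{public state} is a connected component of $\G$.
\end{definition}

The nodes of a belief have a common depth. Leaves are isolated in $\G$, so a
belief either is a singleton $\{z\}$ with $z\in\Z$ or contains no leaf. In the
second case, let $\I[B]$ be the set of infosets that meet $B$. A
\emph{prescription} is an element $a$ of $A_B=\prod_{I\in\I[B]}A_I$. If $\I[B]$
is empty, there is one empty prescription. Let $Ba$ be the set of children of
nodes of $B$, except that at a node of $I\in\I[B]$ only the child along $a[I]$
is kept. Let $\C(B,a)$ be the set of connected components of $\G[Ba]$.

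\paragraph{Information complexity}
An infoset $J$ \emph{remembers} an infoset $I$ if there is one action
$\alpha\in A_I$ such that every $h\in J$ satisfies $h'\alpha\preceq h$ for some
$h'\in I$. The set $\LI(h)$ of \emph{last-infosets} at $h$ consists of the
infosets $I\preceq h$ that no infoset $J\preceq h$ remembers. The
\emph{information complexity} $k$ is the maximum of
$|\bigcup_{h\in P}\LI(h)|$ over both players and all their public states $P$.

\subsection{The DAG and the algorithm}

\begin{definition}[TB-DAG]
Start from the belief $\{\Root\}$. Each belief $B$ that is generated and
contains no leaf is a \emph{decision point}. It has an edge to an
\emph{observation point} $(B,a)$ for each $a\in A_B$, and $(B,a)$ has an edge
to each belief in $\C(B,a)$. Equal beliefs are identified. The sinks are the
beliefs $\{z\}$.\footnote{The conventions of~\cite{CZ26} also put a dummy
observation point above the root and allow several copies of a sink. The former
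adds one edge. The latter changes neither the number of edges nor the
algorithm, as the flows into the copies are added together.}
\end{definition}

The algorithm \textsc{DAG-CFR} keeps one copy of MWU, with action set $A_B$, at
each decision point $B$. Let $r_B^t$ be its distribution in round $t$. The
round consists of two passes.
\begin{enumerate}
\item \emph{Top-down.} Set $f^t(\{\Root\})=1$ and
  $f^t(C)=\sum_{(B,a)\to C}f^t(B)\,r_B^t[a]$. Output $x^t[z]=f^t(\{z\})$.
\item \emph{Bottom-up.} On receiving a utility vector $g^t\in\mathbb R^{\Z}$,
  set
  \[
    v^t(\{z\})=g^t[z],\qquad
    q_B^t[a]=\sum_{C\in\C(B,a)}v^t(C),\qquad
    v^t(B)=\ip{r_B^t}{q_B^t}.
  \]
  Give the payoff vector $q_B^t$ to the learner at $B$.
\end{enumerate}
In self-play, the players output $x^t$ and $y^t$ and receive the vectors
\begin{equation}\label{eq:selfplay}
  g_1^t[z]=u[z]p[z]y^t[z],\qquad g_2^t[z]=-u[z]p[z]x^t[z].
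\end{equation}

\section{Regret minimization on the TB-DAG}\label{sec:regret}

For a belief $B$ and a pure strategy $\pi$, let $\pi_B\in\{0,1\}^{\Z}$ indicate
the leaves that $\pi$ reaches \emph{from $B$}. These are the leaves $z$ with
$h\preceq z$ for some $h\in B$, such that $\pi$ picks all of the player's
actions on the path from $h$ to $z$. Put
\[
  \Pi_B=\{\pi_B:\pi\text{ a pure strategy}\},\qquad
  \I^{\downarrow}(B)=\{I\in\I:B\preceq I\}.
\]
Thus $\conv\Pi_{\{\Root\}}=\X$, and $\Pi_{\{z\}}$ contains only the unit vector
$e_z$. Sums of sets below are Minkowski sums.

\begin{lemma}[Recursion]\label{lem:rec}
Let $B$ be a decision point.
\begin{enumerate}
\item[(i)] For each $a\in A_B$, the set $\I[B]$ and the sets
  $\I^{\downarrow}(C)$ for $C\in\C(B,a)$ are pairwise disjoint subsets of
  $\I^{\downarrow}(B)$.
\item[(ii)] $\displaystyle\Pi_B=\bigcup_{a\in A_B}\;\sum_{C\in\C(B,a)}\Pi_C$.
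\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusions are immediate. By timeability, the infosets of $\I[B]$ lie
at the depth of $B$, and those of $\I^{\downarrow}(C)$ lie deeper. An infoset
below two different components of $\G[Ba]$ would give an edge between them.

(ii) Suppose $\pi$ restricts to $a$ on $\I[B]$. The leaves it reaches from $B$
are those it reaches from $Ba$, so $\pi_B=\sum_{C\in\C(B,a)}\pi_C$. This proves
$\subseteq$. Moreover, $\pi_C$ depends only on the actions of $\pi$ on
$\I^{\downarrow}(C)$. By (i), the prescription and the vectors $\pi_C$ can
therefore all be chosen independently, which proves $\supseteq$.
\end{proof}

\begin{proposition}[Feasibility and regret]\label{prop:regret}
Every output $x^t$ of \textsc{DAG-CFR} lies in $\X$. If
$\sum_z|g^t[z]|\,x[z]\le1$ for all $t$ and all $x\in\X$, then
\[
  \max_{x\in\X}\sum_{t=1}^T\ip{g^t}{x-x^t}\le\rho\,|\I|,
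  \qquad\text{where }\rho=\sqrt{2T\ln b}.
\]
\end{proposition}

\begin{proof}
Give each edge $B\to(B,a)$ weight $r_B^t[a]$ and every other edge weight $1$.
The weight of a path is the product of its edge weights. Let $x_B^t[z]$ be the
total weight of the paths from $B$ to $\{z\}$. The top-down pass sums the
weights of paths from the root, so $x^t=x^t_{\{\Root\}}$. Splitting paths after
their first two edges gives
\begin{equation}\label{eq:x}
  x^t_{\{z\}}=e_z,\qquad
  x_B^t=\sum_{a\in A_B}r_B^t[a]\sum_{C\in\C(B,a)}x_C^t .
\end{equation}
Taking inner products with $g^t$ turns \eqref{eq:x} into the bottom-up pass.
Hence $v^t(B)=\ip{g^t}{x_B^t}$ and
$q_B^t[a]=\ip{g^t}{\sum_{C\in\C(B,a)}x_C^t}$.

\emph{Feasibility.} We show from the sinks upward that $x_B^t\in\conv\Pi_B$. By
the inductive hypothesis and Lemma~\ref{lem:rec}(ii), each inner sum in
\eqref{eq:x} lies in
$\sum_C\conv\Pi_C=\conv\sum_C\Pi_C\subseteq\conv\Pi_B$. So does their average
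$x_B^t$. At the root this says $x^t\in\X$.

\emph{Local regret.} Apply Lemma~\ref{lem:rec}(ii) along a path from the root
to $B$. As all vectors involved are nonnegative, each vector of $\Pi_B$ is
coordinatewise at most some vector of $\X$. So $|\ip{g^t}{\cdot}|\le1$ on
$\conv\Pi_B$, and in particular $|q_B^t[a]|\le1$. The learner at $B$ has at
most $b^m$ actions, where $m=|\I[B]|$. By \eqref{eq:mwu}, its regret is at most
$\rho\sqrt m\le\rho m$.

\emph{Total regret.} We show from the sinks upward that
\[
  \sum_t\ip{g^t}{\xi-x_B^t}\le\rho\,|\I^{\downarrow}(B)|
  \qquad\text{for all }\xi\in\Pi_B .
\]
At a sink both sides vanish. At a decision point, Lemma~\ref{lem:rec}(ii) gives
$\xi=\sum_{C\in\C(B,a)}\xi_C$ for some $a\in A_B$ and $\xi_C\in\Pi_C$. Adding
and subtracting $q_B^t[a]$,
\begin{align*}
  \sum_t\ip{g^t}{\xi-x_B^t}
  &=\sum_t\bigl(q_B^t[a]-\ip{r_B^t}{q_B^t}\bigr)
    +\sum_{C\in\C(B,a)}\sum_t\ip{g^t}{\xi_C-x_C^t}\\
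  &\le\rho\,|\I[B]|+\rho\sum_{C\in\C(B,a)}|\I^{\downarrow}(C)|
   \;\le\;\rho\,|\I^{\downarrow}(B)|,
\end{align*}
where the last step is Lemma~\ref{lem:rec}(i). Take $B=\{\Root\}$ and use
linearity in $\xi$.
\end{proof}

\section{Size analysis and the main theorem}\label{sec:size}

\subsection{Size of the TB-DAG}

We identify an observation point by one node of its belief and a short record
of a pure strategy. The first lemma supplies the strategy, and the second shows
that a short record is enough.

\begin{lemma}\label{lem:witness}
For each observation point $(B,a)$, there is a pure strategy $\pi$ extending
$a$ such that $B$ is a connected component of $\G[R(\pi)]$.
\end{lemma}

\begin{proof}
Let $(B_0,a_0),\dots,(B_\ell,a_\ell)=(B,a)$ be the observation points on a path
from the root. Their prescriptions concern infosets of different depths, so
some $\pi$ extends them all. The set $B_0=\{\Root\}$ is a component of
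$\G[R(\pi)]$. Suppose $B_j$ is one. Then $B_ja_j$ is the set of reached
children of $B_j$. By the definition of $\G$, adjacent nodes have equal or
adjacent parents. So a reached node adjacent to $B_ja_j$ has its parent in
$B_j$, and itself belongs to $B_ja_j$. Hence every component of $\G[B_ja_j]$,
including $B_{j+1}$, is a component of $\G[R(\pi)]$.
\end{proof}

Define the \emph{reduced form} of $\pi$ by $\bar\pi[I]=\pi[I]$ if $I$ meets
$R(\pi)$, and $\bar\pi[I]=\bot$ otherwise.

\begin{lemma}\label{lem:last}
If $\pi$ reaches $h$ and $\bar\sigma=\bar\pi$ on $\LI(h)$, then
$\bar\sigma=\bar\pi$ on every infoset $I\preceq h$. In particular, $\sigma$
reaches $h$, and acts as $\pi$ does at $h$ if the player moves there.
\end{lemma}

\begin{proof}
Otherwise, let $I\preceq h$ be the deepest infoset where they differ. Since
$I\notin\LI(h)$, some $J\preceq h$ remembers $I$, say with action $\alpha$. As
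$J$ is deeper than $I$ and $\pi$ reaches $h$, we have
$\bar\sigma[J]=\bar\pi[J]\ne\bot$. So each strategy reaches a node of $J$, and
therefore reaches a node of $I$ and plays $\alpha$ there. Thus
$\bar\sigma[I]=\alpha=\bar\pi[I]$, a contradiction.
\end{proof}

\begin{proposition}[Size]\label{prop:size}
The TB-DAG has at most $2|\HH|(b+1)^k$ edges.
\end{proposition}

\begin{proof}
Fix a node $h$, let $P$ be its public state, and let
$L=\bigcup_{h'\in P}\LI(h')$. For each observation point $(B,a)$ with $h\in B$,
choose $\pi$ as in Lemma~\ref{lem:witness} and record $\bar\pi|_L$. By
Lemma~\ref{lem:last}, the record determines $R(\pi)\cap P$ and the actions of
$\pi$ on that set. It therefore determines $B$, which is the component of $h$
in $\G[R(\pi)\cap P]$, and then $a$. There are at most $(b+1)^k$ records, so at
most $(b+1)^k$ observation points have $h\in B$.

Each edge is incident to an observation point. The point $(B,a)$ has one
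incoming edge and at most $|Ba|$ outgoing edges, and $|Ba|\ge1$. So there are
at most $2\sum_{(B,a)}|Ba|$ edges. A node can lie in $Ba$ only if its parent
lies in $B$. Hence the sum is at most $(|\HH|-1)(b+1)^k$.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}[Main theorem]\label{th:main}
In a timeable two-player zero-sum game, let both players construct their
TB-DAGs and run \textsc{DAG-CFR} with MWU for $T$ iterations. Then the averages
$\bar x=\frac1T\sum_t x^t$ and $\bar y=\frac1T\sum_t y^t$ are mixed strategies,
and their gap is at most
\[
  \bigl(|\I_1|+|\I_2|\bigr)\sqrt{\frac{2\ln b}{T}}
  \;\le\;|\HH|\sqrt{\frac{2k\ln b}{T}} .
\]
Each iteration takes $O(|\HH|(b+1)^k)$ operations, and in particular
$O(|\HH|(b+1)^{k+1})$.
\end{theorem}

\begin{proof}
By the first part of Proposition~\ref{prop:regret}, all iterates are mixed
strategies, and so are their averages. For $x\in\X_1$, \eqref{eq:selfplay} then
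gives $\sum_z|g_1^t[z]|\,x[z]\le\sum_zp[z]x[z]y^t[z]=1$, and likewise for
player~2. The second part now gives, for all $x\in\X_1$ and $y\in\X_2$,
\[
  T\,U(x,\bar y)-\sum_tU(x^t,y^t)\le\rho\,|\I_1|,\qquad
  \sum_tU(x^t,y^t)-T\,U(\bar x,y)\le\rho\,|\I_2| .
\]
Adding these and dividing by $T$ gives the first bound on the gap. The second
follows because $|\I_1|+|\I_2|\le|\HH|$, and because $k\ge1$ if there is any
infoset: an infoset is a last-infoset at each of its own nodes.

An iteration forms the vectors \eqref{eq:selfplay} in $O(|\HH|)$ operations.
The two passes and the MWU updates take a constant number of operations per
edge. Proposition~\ref{prop:size} bounds the number of edges.
\end{proof}

\section{Conclusion}

We proved the main theorem of~\cite{CZ26} inside the original game, with no
auxiliary game, strategy bijection, unfolded tree, or appeal to the CFR
theorem. The proof separates the two roles of the TB-DAG. Convergence comes
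from Lemma~\ref{lem:rec} alone and does not involve the information complexity,
which enters only through the number of edges. The convergence argument needs
only that the pieces into which $Ba$ is split have no infoset in common below
them. It therefore also covers coarser splittings, such as the one by public
states, at the same rate.

\end{document}
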